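\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\rank}{\mathrm{rank}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title{On the sharpness and the limits of the absolute bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a conjecture of Bukh: the largest order of a matrix of rank at most $d$, with zero diagonal
and with off-diagonal entries in a fixed finite set, is either linear or at least quadratic in $d$.
The same construction determines the order of magnitude of the largest digraph whose Hermitian
adjacency matrix has a prescribed eigenvalue with eigenspace of codimension at most $d$. It also gives
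$(0,1)$-matrices with fooling sets of size quadratic in the rank.
Finally, we show that the absolute bound does not extend to inertia, even up to a constant factor:
there are graphs with $k$ negative and $\Omega(k^{5/2})$ positive eigenvalues.
\end{abstract}

\section{Introduction}

An eigenvalue of a graph, other than $0$ and $-1$, always has an eigenspace of codimension
at least of the order of the square root of the number of vertices. For strongly regular graphs this is the
{\bf absolute bound} of Delsarte, Goethals, and Seidel \cite{DGS}. For arbitrary graphs it takes the following form.

\begin{theorem}[\cite{BR}]\label{theo-BR}
If a graph on $n$ vertices has an eigenvalue $\lambda\notin\{0,-1\}$ of multiplicity $n-d$, $d>2$, then
$n\leq \frac12 d(d+1)$.
\end{theorem}

Gavrilyuk and Suda \cite{GS} obtained quadratic bounds of this kind for digraphs and left their tightness open.
This paper deals with two questions. For which eigenvalues, and more generally for which sets of matrix entries,
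is the quadratic order attained? Does the quadratic order persist when the codimension is replaced by the number
of negative eigenvalues?

A general setting for the first question is due to Bukh \cite{Bukh}.
Let $L=\{\ell_1,\ldots,\ell_k\}$ be a set of $k$ nonzero elements of a field.
An {\bf $L$-matrix} is a square matrix with zero diagonal whose other entries lie in $L$, and $N(d,L)$ is the
largest order of an $L$-matrix of rank at most $d$. The polynomial method gives $N(d,L)=O(d^k)$.
A {\bf primitive linear relation} on $L$ is a tuple of integers $(a_1,\ldots,a_k)$ such that
\begin{equation}\label{eq-primitive}
a_1\ell_1+\cdots+a_k\ell_k=0,\qquad a_1+\cdots+a_k=1.
\end{equation}

\begin{theorem}[{\cite[Theorem~2]{Bukh}}]\label{theo-Bukh}
If $L$ has no primitive linear relation, then $N(d,L)\leq |L|(d+1)$ for all $d$.
If it has one, then $N(d,L)=\Omega(d^{3/2})$.
\end{theorem}

Bukh raised the exponent $3/2$ to $5/3$ when $|L|\leq 3$, and to $2$ when $|L|=2$ or $L\subset\Z$.
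He conjectured that the exponent $2$ holds for every $L$ with a primitive linear relation.
(For recent work on three-element sets over prime fields, see \cite{RY}.)
Our first main result proves this conjecture.

\begin{theorem}\label{theo-main}
Let $L$ be a finite set of nonzero elements of a field. If $L$ has a primitive linear relation, then for every $n$
there is a symmetric $L$-matrix of order $n$ and rank $O(\sqrt n)$. In particular,
\[
N(d,L)=\Omega(d^2).
\]
The implied constants depend only on the coefficients of the relation.
\end{theorem}

Thus $N(d,L)$ never grows at a rate strictly between linear and quadratic.
The exponent cannot be increased in general, since $N(d,L)=O(d^2)$ when $|L|=2$.

We now turn to digraphs. Call a square $(0,1)$-matrix $B$ {\bf oriented} if $B_{xy}B_{yx}=0$ for all $x,y$.
A {\bf digraph} (or {\bf mixed graph}) $\Delta$ is described by a symmetric $(0,1)$-matrix $A$ with zero diagonal,
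which records the digons, and an oriented matrix $B$, which records the remaining arcs; here $A+B+B^\top$ must be a
$(0,1)$-matrix. For $\omega\in\mathbb{C}\setminus\mathbb{R}$ with $|\omega|=1$, the {\bf Hermitian adjacency matrix}
of $\Delta$ is
\[
H_\omega(\Delta)=A+\omega B+\overline{\omega}B^\top,
\]
see \cite{LL,GM} for $\omega={\bf i}$ and \cite{GS} for general $\omega$. For a real number $\lambda$, let
$N_\omega(d,\lambda)$ be the largest order of a digraph with $\rank(H_\omega(\Delta)-\lambda I)\leq d$.
The bounds in \cite{GS} show that $N_\omega(d,\lambda)=O(d^2)$ if $\lambda\notin\{0,-1\}$.
The next theorem says exactly when this is the right order.

\begin{theorem}\label{theo-digraph}
Fix $\omega$ and a real number $\lambda\notin\{0,-1\}$. Then the following holds.
\begin{itemize}
\item[$(i)$] If $\lambda\in\Z+(\omega+\overline{\omega})\Z$, then $N_\omega(d,\lambda)=\Theta(d^2)$.
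\item[$(ii)$] Otherwise, $d\leq N_\omega(d,\lambda)\leq 4d+8$.
\end{itemize}
\end{theorem}

For integers $\lambda$, part $(i)$ is already realized by simple graphs, see \cite{Bukh}. For all other $\lambda$,
simple graphs have order $O(d)$, so that the arcs are indispensable. Note that the eigenvalues in $(i)$ form a dense
subset of $\mathbb{R}$ whenever $\omega+\overline{\omega}$ is irrational.

A square matrix $M$ is a {\bf fooling-set matrix} if its diagonal entries are nonzero and $M_{xy}M_{yx}=0$ for
$x\neq y$. Its order is at most $\rank(M)^2$, and Dietzfelbinger, Hromkovi\v{c}, and Schnitger \cite{DHS} asked whether
this quadratic bound can be improved for the $(0,1)$-matrices of communication complexity.
Friesen, Hamed, Lee, and Theis \cite{FHLT} showed that it is sharp up to a constant factor if other entries are allowed.
For $(0,1)$-matrices over $\mathbb{R}$, Shigeta and Amano \cite{SA} reached order $\rank(M)^{2-o(1)}$.
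Our construction removes the $o(1)$.

\begin{theorem}\label{theo-fool}
For every $n$ there is a fooling-set matrix of order $n$, with entries $0$ and $1$, whose rank over every field
is $O(\sqrt n)$.
\end{theorem}

For the second question, let $n^+$, $n^0$, and $n^-$ be the numbers of positive, zero, and negative eigenvalues of
a graph. It is known that $n^+$ is bounded by a function of $n^-$ \cite{Tor}; for the growth of this and related
functions, see \cite{CFJK,Moh}. Akbari, Elphick, Kumar, Pragada, and Tang \cite{AEKPT} conjectured that every graph
satisfies
\begin{equation}\label{eq-inertia}
n^+\leq \frac12 n^-(n^-+1),
\end{equation}
which for strongly regular graphs is a form of the absolute bound. Chen and Li \cite{CL} found graphs that exceed
\eqref{eq-inertia} by one. As far as we know, all earlier constructions satisfy $n^+=O((n^-)^2)$.
Our second main result shows that the exponent in \eqref{eq-inertia} is wrong.

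\begin{theorem}\label{theo-inertia}
For every integer $q\geq 3$ there is a connected regular graph on $q^5$ vertices with
\[
n^-=6(q-1)^2,\qquad n^0=0,\qquad n^+=q^5-6(q-1)^2.
\]
In particular, these graphs satisfy $n^+\geq (n^-/6)^{5/2}$.
\end{theorem}

Theorems \ref{theo-main}, \ref{theo-digraph}, and \ref{theo-fool} are derived in Section \ref{sect:rank} from one
result on edge colourings of complete graphs, which is proved in Section \ref{sect:colour}.
The parallel classes of an affine plane give many edge-disjoint graphs with eigenvalue $-1$ of multiplicity
$n-O(\sqrt n)$, and constructions from subspaces are also the source of the lower bounds in \cite{Bukh}.
They suffice when at most one coefficient in \eqref{eq-primitive} is negative. In general one needs many edge-disjoint
graphs with eigenvalue $+1$ of this multiplicity, and we obtain them by an operation that reverses the sign of the
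eigenvalue. Like the construction in \cite{SA}, it splits pairs of words according to the first position in which they
differ. The new point is to give each position its own direction, chosen by a prefix code. This keeps the pieces
disjoint, while their ranks form a convergent series.
Theorem \ref{theo-inertia} is proved independently in Section \ref{sect:inertia}, and Section \ref{sect:final}
lists some open problems.

\section{Edge colourings with prescribed eigenvalues}\label{sect:colour}

Throughout, $I$ and $J$ denote the identity and the all-one matrix of a suitable order. Ranks in this section are
taken over $\mathbb{Q}$; the rank of an integer matrix over any other field is no larger.
Our aim is the following theorem.

\begin{theorem}\label{theo-colour}
Let $a_1,\ldots,a_k,b_1,\ldots,b_l$ be integers, not all zero, and put $h=\sum_i|a_i|+\sum_j|b_j|$.
For every $n$ there are symmetric $(0,1)$-matrices $A_1,\ldots,A_k$ and oriented matrices $B_1,\ldots,B_l$ of order $n$
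such that:
\begin{itemize}
\item[$(i)$] $\sum_i A_i+\sum_j(B_j+B_j^\top)$ is a $(0,1)$-matrix with zero diagonal;
\item[$(ii)$] each of the matrices $A_i+a_iI$ and $B_j+b_jI$ has rank at most $10^5h^2\sqrt n$.
\end{itemize}
\end{theorem}

\subsection{Slopes}\label{ssect:slopes}

For $s\geq 0$, put $R_s=\F_2[t]/(t^s)$ and $X_s=R_s\times R_s$, so that $|X_s|=4^s$.
We view a point of $X_s$ as a word of length $s$ over the alphabet $X_1=\F_2^2$, whose letters are the pairs of
coefficients of $t^0,\ldots,t^{s-1}$. For $j\leq s$, the reduction of $x\in X_s$ modulo $t^j$ is denoted by
$x|_j\in X_j$; it consists of the first $j$ letters of $x$.

By a {\bf string} we mean a nonempty binary string $\alpha=\alpha_0\alpha_1\cdots\alpha_{r-1}$. We write $|\alpha|=r$
and $\alpha(t)=\sum_i\alpha_it^i\in\F_2[t]$, and we denote concatenation by juxtaposition.
Two strings are {\bf incomparable} if neither is a prefix of the other.

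Let $x,y\in X_s$ and $x-y=(u,v)$. We say that the pair $(x,y)$ {\bf has slope} $\alpha$ if $u\neq 0$ and the lowest
exponent $i$ occurring in $u$ satisfies
\begin{equation}\label{eq-slope}
i+|\alpha|\leq s,\qquad v\equiv\alpha(t)u \pmod{t^{\,i+|\alpha|}}.
\end{equation}

\begin{lemma}\label{lemma-slope}
The following statements hold.
\begin{itemize}
\item[$(i)$] If $(x,y)$ has slope $\alpha$, then $x\neq y$, and $(y,x)$ has slope $\alpha$.
Moreover, $(x,y)$ has slope $\beta$ for every nonempty prefix $\beta$ of $\alpha$.
\item[$(ii)$] If $(x|_j,y|_j)$ has slope $\alpha$, then so does $(x,y)$.
\item[$(iii)$] No pair has two incomparable slopes.
\item[$(iv)$] For every $s$ and $\alpha$ there is a partition of $X_s$ into at most $2^{s+|\alpha|}$ classes such that
every pair of distinct points in the same class has slope $\alpha$.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ The first two claims are clear. The third holds because $t^{|\beta|}$ divides $\alpha(t)-\beta(t)$ and $t^i$
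divides $u$.

$(ii)$ If $u$ is nonzero modulo $t^j$, then its reduction has the same lowest exponent $i$ as $u$. Since
$i+|\alpha|\leq j\leq s$, the congruence in Eq.\ \eqref{eq-slope} involves only the first $j$ letters.

$(iii)$ By $(i)$, it suffices to show that two slopes $\alpha,\beta$ of the same length $r$ coincide.
Eq.\ \eqref{eq-slope} gives $(\alpha(t)-\beta(t))u\equiv 0\pmod{t^{i+r}}$. As $u$ is $t^i$ times a unit,
$t^r$ divides $\alpha(t)-\beta(t)$, whence $\alpha=\beta$.

$(iv)$ Let $Y$ be the additive subgroup of $X_s$ formed by the points $(u,\alpha(t)u)$ in which $u$ is a linear
combination of the monomials $t^i$ with $0\leq i\leq s-|\alpha|$. (If $|\alpha|>s$, then $Y=\{0\}$.)
In all cases $|Y|\geq 2^{s-|\alpha|}$, so $Y$ has at most $2^{s+|\alpha|}$ cosets.
Every nonzero element of $Y$ has $u\neq0$ and satisfies Eq.\ \eqref{eq-slope}, so the cosets form the required partition.
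\end{proof}

A $(0,1)$-matrix $G$ with rows and columns indexed by $X_s$ {\bf has slope} $\alpha$ if every pair $(x,y)$ with
$G_{xy}=1$ does. By Lemma \ref{lemma-slope}, such a matrix has zero diagonal, its transpose has slope $\alpha$ as well,
and matrices with incomparable slopes have disjoint supports.

\subsection{Reversing the sign}\label{ssect:sign}

For $m\geq 1$, let $\gamma_m$ be the string consisting of $\lfloor\log_2m\rfloor$ zeros followed by the binary expansion
of $m$; this is the code of Elias \cite{Elias}. The strings $\gamma_m$ are pairwise incomparable, because the number of
leading zeros determines the length. Since $|\gamma_m|=2\lfloor\log_2m\rfloor+1$, we have
\begin{equation}\label{eq-Elias}
\sum_{m\geq1}2^{|\gamma_m|-m}\leq\sum_{m\geq 1}2m^22^{-m}=12.
\end{equation}

\begin{lemma}\label{lemma-sign}
Let $\varepsilon\in\{1,-1\}$ and $C\geq 1$. Suppose that, for every $j\geq0$ and every string $\beta$, there is a
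symmetric $(0,1)$-matrix $G_{j,\beta}$ on $X_j$ with slope $\beta$ such that
\[
\rank(G_{j,\beta}+\varepsilon I)\leq C\,2^{j+|\beta|}.
\]
Then, for every $s\geq0$ and every string $\alpha$, there are a symmetric $(0,1)$-matrix $A$ and an oriented matrix $B$
on $X_s$, both with slope $\alpha$, such that
\[
\rank(A-\varepsilon I),\ \rank(B-\varepsilon I)\leq 145\,C\,2^{s+|\alpha|}.
\]
\end{lemma}
\begin{proof}
Order the four letters, and let $T$ be the matrix on $X_1$ with ones above the diagonal and zeros elsewhere.
Then $T$ is oriented, $\rank(T)=3$, and $T+T^\top=J-I$.
For $1\leq m\leq s$, write $X_s=X_{s-m}\times X_1\times X_{m-1}$; the Kronecker products in the $m$-th terms below
refer to this decomposition. Two distinct words have a unique first position in which they differ, so
\begin{equation}\label{eq-first}
\sum_{m=1}^s I\otimes(T+T^\top)\otimes J=J-I.
\end{equation}
Define
\begin{align*}
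A&:=\sum_{m=1}^s G_{s-m,\,\alpha\gamma_m}\otimes(T+T^\top)\otimes J,\\
B&:=\sum_{m=1}^s\Big(G_{s-m,\,\alpha\gamma_m0}\otimes T\otimes J+G_{s-m,\,\alpha\gamma_m1}\otimes T^\top\otimes J\Big).
\end{align*}

By Lemma \ref{lemma-slope}$(ii)$, each of the $2s$ summands of $B$ has the slope that appears in its subscript.
These $2s$ strings are pairwise incomparable and all begin with $\alpha$. Hence $B$ is a $(0,1)$-matrix with slope
$\alpha$. Suppose that $B_{xy}=B_{yx}=1$. As $(x,y)$ and $(y,x)$ have the same slopes, both entries come from the same
summand. This is impossible, because $T$ and $T^\top$ are oriented. Thus $B$ is oriented.
In the same way, $A$ is a $(0,1)$-matrix with slope $\alpha$, and it is clearly symmetric.

Adding $\varepsilon$ times Eq.\ \eqref{eq-first} to the definition of $B$ gives
\[
B-\varepsilon I+\varepsilon J=\sum_{m=1}^s\Big((G_{s-m,\,\alpha\gamma_m0}+\varepsilon I)\otimes T\otimes J
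+(G_{s-m,\,\alpha\gamma_m1}+\varepsilon I)\otimes T^\top\otimes J\Big).
\]
Rank is multiplicative for Kronecker products, so Eq.\ \eqref{eq-Elias} yields
\[
\rank(B-\varepsilon I)\leq 1+\sum_{m=1}^s 2\cdot 3\cdot C\,2^{(s-m)+|\alpha|+|\gamma_m|+1}
\leq 1+144\,C\,2^{s+|\alpha|}.
\]
Similarly,
\[
A-\varepsilon I+\varepsilon J=\sum_{m=1}^s(G_{s-m,\,\alpha\gamma_m}+\varepsilon I)\otimes(T+T^\top)\otimes J,
\]
so that $\rank(A-\varepsilon I)\leq 1+48\,C\,2^{s+|\alpha|}$, and the lemma follows.
\end{proof}

\begin{corollary}\label{cor-four}
For every $s\geq 0$, every string $\alpha$, and each $\varepsilon\in\{1,-1\}$, there are both a symmetric and an oriented
$(0,1)$-matrix $G$ on $X_s$ with slope $\alpha$ and
\[
\rank(G+\varepsilon I)\leq 145^2\cdot 2^{s+|\alpha|}.
\]
\end{corollary}
\begin{proof}
Let $G_{xy}=1$ if $x$ and $y$ are distinct points in the same class of the partition from Lemma
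\ref{lemma-slope}$(iv)$, and let $G_{xy}=0$ otherwise. Then $G$ is symmetric with slope $\alpha$, and the rank of $G+I$
is the number of classes. Hence the hypothesis of Lemma \ref{lemma-sign} holds with $\varepsilon=1$ and $C=1$.
The lemma provides both matrices for $\varepsilon=-1$. The symmetric ones among them satisfy its hypothesis with
$\varepsilon=-1$ and $C=145$, and a second application provides both matrices for $\varepsilon=1$.
\end{proof}

\subsection{The proof of Theorem \ref{theo-colour}}

Choose integers $s\geq0$ and $r\geq1$ with $n\leq 4^s\leq 4n$ and $h\leq 2^r\leq 2h$.
Among the strings of length $r$, assign $|a_i|$ strings to each $a_i$ and $|b_j|$ strings to each $b_j$, using no string
twice. Apply Corollary \ref{cor-four} to each of these $h$ strings. For a string assigned to $a_i$, take the symmetric
matrix with $\varepsilon$ equal to the sign of $a_i$, and let $A_i$ be the sum of these $|a_i|$ matrices. For a string
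assigned to $b_j$, take the oriented matrix with $\varepsilon$ equal to the sign of $b_j$, and let $B_j$ be the sum of
these $|b_j|$ matrices.

Distinct strings of equal length are incomparable, and transposition preserves slopes. Hence $(i)$ holds, and each $B_j$
is oriented. Further, each of $A_i+a_iI$ and $B_j+b_jI$ is a sum of at most $h$ matrices of the form $G+\varepsilon I$,
so its rank is at most
\[
h\cdot145^2\cdot2^{s+r}\leq 4\cdot 145^2\,h^2\sqrt n\leq 10^5h^2\sqrt n.
\]
Passing to the principal submatrices on any $n$ points of $X_s$ completes the proof. \qed

\section{Matrices of small rank}\label{sect:rank}

In this section, we deduce Theorems \ref{theo-main}, \ref{theo-digraph}, and \ref{theo-fool} from Theorem
\ref{theo-colour}.

\subsection{The proof of Theorem \ref{theo-main}}

Let $(a_1,\ldots,a_k)$ satisfy Eq.\ \eqref{eq-primitive}, and put $h=|a_2|+\cdots+|a_k|$. As $\ell_1\neq0$, we have
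$h\geq1$. Apply Theorem \ref{theo-colour} to $a_2,\ldots,a_k$, and set
\[
M:=\ell_1(J-I)+\sum_{i=2}^k(\ell_i-\ell_1)A_i.
\]
The matrices $A_i$ are symmetric, have zero diagonal, and have disjoint supports, so $M$ is a symmetric $L$-matrix of
order $n$. By Eq.\ \eqref{eq-primitive}, we have $\sum_{i\geq2}a_i(\ell_i-\ell_1)=-\ell_1$, and therefore
\[
M=\ell_1J+\sum_{i=2}^k(\ell_i-\ell_1)(A_i+a_iI).
\]
Thus $\rank(M)\leq 1+10^5kh^2\sqrt n$. \qed

\subsection{The proof of Theorem \ref{theo-digraph}}

Put $c=\omega+\overline{\omega}$, so that $-2<c<2$.

$(i)$ Write $\lambda=-a-bc$ with $a,b\in\Z$, not both zero. Theorem \ref{theo-colour}, applied to $a_1=a$ and $b_1=b$,
gives matrices $A$ and $B$ that describe a digraph $\Delta$ of order $n$. The matrix
\[
H_\omega(\Delta)-\lambda I=(A+aI)+\omega(B+bI)+\overline{\omega}(B+bI)^\top
\]
has rank $O(\sqrt n)$. As $n$ is arbitrary, $N_\omega(d,\lambda)=\Omega(d^2)$.

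For completeness, we recall the upper bound; the argument is the polynomial method as used in \cite{GS}. The function
\[
F(z)=z^2+(c+1)z\overline z-(c+1)z-\overline z
\]
vanishes at $0,1,\omega,\overline{\omega}$, while $F(-\lambda)=(c+2)\lambda(\lambda+1)\neq0$.
Let $M=H_\omega(\Delta)-\lambda I$ have order $n$ and rank at most $d$. Applying $F$ to each entry of $M$ produces a nonzero
multiple of $I$. The entrywise products $M\circ M$ and $M\circ\overline M$ have ranks at most $\binom{d+1}2$ and $d^2$,
respectively. Hence $n\leq\binom{d+1}2+d^2+2d$.

$(ii)$ Any digraph of order $d$ shows the lower bound. For the upper bound, suppose that
$\rank(H_\omega(\Delta)-\lambda I)\leq d$. Then $H_\omega(\Delta)-\lambda I+\lambda J$ is an $L$-matrix of rank at most
$d+1$, where
\[
L=\{\lambda,\ \lambda+1,\ \lambda+\omega,\ \lambda+\overline{\omega}\},\qquad 0\notin L.
\]
A primitive linear relation on $L$ would give $\lambda+a+b\omega+b'\overline{\omega}=0$ with $a,b,b'\in\Z$.
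Comparing imaginary parts shows that $b=b'$, and then $\lambda\in\Z+c\Z$, contrary to the assumption.
By Theorem \ref{theo-Bukh}, the order of $\Delta$ is at most $4(d+2)$. \qed

\subsection{The proof of Theorem \ref{theo-fool}}

Apply Theorem \ref{theo-colour} to the single integer $b_1=1$. Since $B_1$ is oriented, $B_1+I$ is a fooling-set matrix
with entries $0$ and $1$, and its rank over every field is at most $10^5\sqrt n$. \qed

\section{Graphs with few negative eigenvalues}\label{sect:inertia}

In this section, we construct the graphs of Theorem \ref{theo-inertia} and compute their spectra.
Their adjacency matrices are again signed sums of equivalence relations. This time only the relations taken with a minus
sign need to have few classes, since the others are positive semidefinite.

\subsection{The construction}

Let $X=\Z_q^3\times\Z_q^2$. We write its elements as $(u,v)$ with $u=(u_1,u_2,u_3)$ and $v=(v_1,v_2)$, and we put
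$v_3:=v_1+v_2$. Note that if $v\neq0$, then at most one of $v_1,v_2,v_3$ is zero.
Let $S$ be the set of all $(u,v)\in X$ satisfying one of the following conditions:
\begin{itemize}
\item $v=0$, and at most one of $u_1,u_2,u_3$ is zero;
\item $v\neq0$, at least one of $u_1,u_2,u_3$ is zero, and there is no $i$ with $u_i=v_i=0$.
\end{itemize}
Then $0\notin S$ and $S=-S$. Let $\Gamma_q$ be the Cayley graph on $X$ in which $x$ and $y$ are adjacent when $x-y\in S$.

For a subgroup $K$ of $X$, let $E(K)$ be the $(0,1)$-matrix whose $(x,y)$-entry is $1$ exactly when $x-y\in K$.
We use the subgroups
\[
U_i=\{u_i=0\},\qquad U=\{u=0\},\qquad V=\{v=0\},\qquad W_i=\{u_i=v_i=0\}\qquad(i=1,2,3).
\]

\begin{lemma}\label{lemma-identity}
The adjacency matrix $A$ of $\Gamma_q$ satisfies
\begin{equation}\label{eq-A}
A=I+E(U)+E(V)+\sum_{i}E(U_i)-\sum_{i<j}E(U_i\cap U_j)-\sum_iE(W_i).
\end{equation}
\end{lemma}
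\begin{proof}
We compare the entries at a pair with difference $(u,v)$. Let $m$ be the number of zeros among $u_1,u_2,u_3$, and let
$[P]$ be $1$ or $0$ according as $P$ is true or false. By inclusion and exclusion, the matrix
$\sum_iE(U_i)-\sum_{i<j}E(U_i\cap U_j)+E(U)$ has entry $[m\geq1]$. Hence the right-hand side of Eq.\ \eqref{eq-A} has entry
\[
[m\geq1]-\sum_i[u_i=v_i=0]+[v=0]+[u=0\text{ and }v=0].
\]
If $v\neq0$, then the sum over $i$ has at most one nonzero term, and such a term forces $m\geq1$. So the entry is $1$
if $(u,v)\in S$ and $0$ otherwise. If $v=0$, then the entry is $[m\geq1]-m+1+[m=3]$. For $m=0,1,2,3$ this equals
$1,1,0,0$, respectively, which again agrees with the definition of $S$.
\end{proof}

Each of the six subtracted matrices in Eq.\ \eqref{eq-A} has rank $q^2$, and the remaining terms have a positive definite
sum. This already shows that $\Gamma_q$ has at most $6q^2$ nonpositive eigenvalues.

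\subsection{The proof of Theorem \ref{theo-inertia}}

The characters of $X$ are
\[
\chi_{a,b}(u,v)=\exp\big(2\pi{\bf i}(a\cdot u+b\cdot v)/q\big)\qquad(a\in\Z_q^3,\ b\in\Z_q^2),
\]
and they form a common eigenbasis of all the matrices $E(K)$. The eigenvalue of $E(K)$ on $\chi_{a,b}$ is $|K|$ if
$\chi_{a,b}$ is trivial on $K$, and it is $0$ otherwise.

Let $\Lambda_1,\Lambda_2,\Lambda_3$ be the subgroups of $\Z_q^2$ generated by $(1,0)$, $(0,1)$, $(1,1)$, respectively.
Each has order $q$, and any two of them meet only in $0$. The character $\chi_{a,b}$ is trivial
\begin{itemize}
\item on $U$, of order $q^2$, if and only if $b=0$;
\item on $V$, of order $q^3$, if and only if $a=0$;
\item on $U_i$, of order $q^4$, if and only if $b=0$ and $\supp(a)\subseteq\{i\}$;
\item on $U_i\cap U_j$, of order $q^3$, if and only if $b=0$ and $\supp(a)\subseteq\{i,j\}$;
\item on $W_i$, of order $q^3$, if and only if $b\in\Lambda_i$ and $\supp(a)\subseteq\{i\}$.
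\end{itemize}
Substituting this into Eq.\ \eqref{eq-A} gives the spectrum in Table \ref{tab:spectrum}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
character & eigenvalue & number of characters\\ \hline
$b=0$, $a=0$ & $3q^4-5q^3+q^2+1$ & $1$\\ \hline
$b=0$, $|\supp(a)|=1$ & $q^4-3q^3+q^2+1$ & $3(q-1)$\\ \hline
$b=0$, $|\supp(a)|=2$ & $-q^3+q^2+1$ & $3(q-1)^2$\\ \hline
$b=0$, $|\supp(a)|=3$ & $q^2+1$ & $(q-1)^3$\\ \hline
$b\notin\Lambda_1\cup\Lambda_2\cup\Lambda_3$, $a=0$ & $q^3+1$ & $(q-1)(q-2)$\\ \hline
$b\in\Lambda_i\setminus\{0\}$, $\supp(a)=\{i\}$ for some $i$ & $-q^3+1$ & $3(q-1)^2$\\ \hline
all others & $1$ & the rest\\ \hline
\end{tabular}
\caption{\label{tab:spectrum}The spectrum of $\Gamma_q$.}
\end{table}

For $q\geq3$, the eigenvalues in the third and sixth rows are negative and all the others are positive.
Hence $n^-=6(q-1)^2$ and $n^0=0$. The valency, in the first row, is a simple eigenvalue, so $\Gamma_q$ is connected.
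Finally, $q^5-(q-1)^5\geq5(q-1)^4\geq6(q-1)^2$, whence $n^+\geq(q-1)^5=(n^-/6)^{5/2}$. \qed

\section{Concluding remarks}\label{sect:final}

Theorem \ref{theo-main} describes the first step above linear growth, and it is natural to look for the next ones.
Let $L=\{\ell_1,\ldots,\ell_k\}$, and suppose that $N(d,L)$ is not $O(d^e)$ for some integer $e\geq1$.
Following \cite{Bukh}, apply to each entry of an $L$-matrix a polynomial of degree $e$ with indeterminate coefficients and
zero constant term. Theorem \ref{theo-Bukh} then gives integers $a_i$ with
\begin{equation}\label{eq-higher}
\sum_i a_i=1,\qquad \sum_i a_i\ell_i^{\,j}=0\quad(j=1,\ldots,e).
\end{equation}

\begin{problem}
Let $L\subset\Z\setminus\{0\}$ and $e\geq2$. Does the existence of integers satisfying Eq.\ \eqref{eq-higher} imply that
$N(d,L)=\Omega(d^{e+1})$?
\end{problem}

We made no attempt to optimize the constant in Theorem \ref{theo-colour}, and Theorem \ref{theo-digraph} gives only the
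order of magnitude.

\begin{problem}
For fixed $\omega$ and $\lambda$ as in Theorem $\ref{theo-digraph}(i)$, does $N_\omega(d,\lambda)/d^2$ converge, and
what is its limit?
\end{problem}

A simple graph is a digraph all of whose edges are digons, so Theorem \ref{theo-inertia} applies to $H_\omega$ for every
$\omega$. Thus the quadratic bounds of \cite{GS}, which involve both the number of eigenvalues above $\lambda$ and the
number below it, have no counterpart involving only one of these numbers. Indeed, the eigenvalue $1$ of $\Gamma_q$ has
only $6(q-1)^2$ eigenvalues below it when $q\geq3$. We do not know whether the exponent $5/2$ is best possible, and our
results do not settle the following question (cf.\ \cite{Moh,AEKPT}).

\begin{problem}
Is the number of positive eigenvalues of a graph bounded by a polynomial in the number of its negative eigenvalues?
\end{problem}

\end{document}
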